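# Global solutions of wave–Klein–Gordon systems with long-range coupling at the classical regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove small-data global existence, with sharp decay, for general quasilinear wave–Klein–Gordon systems on $\mathbb R^{1+3}$. The data lie in a weighted space $H^s\times H^{s-1}$, for any $s>7/2$. Undifferentiated wave components may appear in the quadratic terms. Besides the null condition, we assume only a symmetry condition on couplings between Klein–Gordon fields of equal mass. An example shows that without this condition arbitrarily small solutions can blow up.

## 1. Results

Let $\Box=\partial_t^2-\Delta$ and $c=\operatorname{diag}(c_i)$ with $c_i\ge0$. We consider

$$\Box w+c^2w=\mathcal N(w):=F(w,\partial w)-G^{\alpha\beta}(w,\partial w)\partial_\alpha\partial_\beta w,\qquad (w,\partial_tw)|_{t=0}=(w_0,w_1).\tag{1}$$

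Here $F$ and $G$ are real and smooth near $0$, $F$ vanishes to second order, $G(0)=0$, and the matrices $G^{\alpha\beta}=G^{\beta\alpha}$ are symmetric. Write $w=(u,v)$, where $u$ collects the wave components ($c_i=0$) and $v$ the Klein–Gordon components ($c_i>0$). We make two assumptions on the quadratic part of $\mathcal N$.

**(N) Null condition.** In the wave equations, the quadratic terms involving only $u$ are linear combinations of
$$P^{\alpha\beta}\partial_\alpha u_j\partial_\beta u_l,\qquad A^{\alpha\beta\gamma}\partial_\gamma u_l\,\partial_\alpha\partial_\beta u_j,\qquad u_l\Box u_j,$$
where $P^{\alpha\beta}\xi_\alpha\xi_\beta=A^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0$ for all null $\xi$.

**(S) Symmetry.** In the Klein–Gordon equations, write the quadratic terms of type $uv$, $u\partial v$, $u\partial^2v$ as $u_l\mathcal P^lv$, where
$$\mathcal P^l=S^l+Q^{l\alpha}\partial_\alpha-B^{l\alpha\beta}\partial_\alpha\partial_\beta .$$
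We require $S^l_{ij}=S^l_{ji}$ and $Q^{l\alpha}_{ij}=-Q^{l\alpha}_{ji}$ whenever $c_i=c_j$. The matrices $B^{l\alpha\beta}$ are automatically symmetric.

**Theorem 1.** Assume (N) and (S), and let $s>7/2$. There are $\varepsilon_0,\delta>0$ such that, if
$$\varepsilon:=\|\langle x\rangle^9w_0\|_{H^s}+\|\langle x\rangle^9w_1\|_{H^{s-1}}\le\varepsilon_0,$$
then (1) has a unique solution $w\in C(\mathbb R;H^s)\cap C^1(\mathbb R;H^{s-1})$. It has the following properties.

(a) With $r=|x|$, $\rho\approx1+|t|+r$ and $q\approx1+\big||t|-r\big|$,
$$|u|\lesssim\varepsilon\rho^{-1},\qquad |\partial u|+|\partial^2u|\lesssim\varepsilon\rho^{-1}q^{-1/2-\delta},$$
$$|v|+|\partial v|\lesssim\varepsilon\rho^{-3/2},\qquad|\partial^2v|\lesssim\varepsilon\rho^{-1-\delta}q^{-1/2+\delta}.$$

(b) $\sup_t\|(v,\partial w,\partial^2w)(t)\|_{L^2}\lesssim\varepsilon$.

(c) Suppose also that $\langle x\rangle^9(w_0,w_1)\in H^6\times H^5$, with a norm of any size. Let $Z^I$ be a product of at most three translations, boosts and rotations. Then the energy of $Z^Iu$ is bounded uniformly over all slices $t=\mathrm{const}$ and all hyperboloids $t=\sqrt{\tau^2+r^2}$.

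**Theorem 2.** Let $g\in C_c^\infty(\{|x|<1\})$ with $\int g\neq0$, and consider
$$\Box u=(\partial_tv)^2+|\nabla v|^2+v^2,\qquad \Box v+v=u\,\partial_tv,\qquad (u,\partial_tu,v,\partial_tv)|_{t=0}=(0,0,0,\varepsilon g).\tag{2}$$
There are arbitrarily small $\varepsilon>0$ for which both of the following hold.

(a) System (2) has no smooth solution on $[0,\infty)\times\mathbb R^3$ with $u$ bounded.

(b) System (2) together with $\Box z+z=z^2+u^2$, with zero data for $z$, has no smooth solution on $[0,\infty)\times\mathbb R^3$ at all.

Both systems satisfy (N). They violate (S) only through the term $u\partial_tv$.

### Previous results and what is new

LeFloch and Ma [10] proved global existence, with the energy bound (c) on hyperboloids, for compactly supported data that are small in $H^6\times H^5$. They assume (N) and exclude every quadratic term containing an undifferentiated $u$, except $u\Box u$ in the wave equations. They remark that $H^4$ should be the optimal integer regularity. They also call the exclusion of $u\partial w$ their "only genuine restriction".

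The other results known to me are these.

- Katayama [7], extending Georgiev [4], treats general systems with Schwartz data and many derivatives. A wave component may appear undifferentiated only if its own equation has divergence form.
- The term $u\partial^2v$ was treated for a two-component model by LeFloch–Ma [11], Wang [16] and Ionescu–Pausader [6].
- Semilinear models with undifferentiated $u$ were treated by Dong–Wyatt [3] (compactly supported $H^9$ data), Dong [2] and Q. Zhang [18].
- Ma and Zhang [13] treat $\Box v+v=u\partial_tv$ for compactly supported $H^8$ data under a damping condition. That condition holds for (2) if the sign of the source of $u$ is reversed.
- The regularity of the classical local theory was reached in 2026 for uncoupled problems. Xu and Zhou [17] treat one Klein–Gordon equation with compactly supported data. Z. Zhang and Zhou [19] treat null-form wave equations with small angular derivatives.

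Theorem 1 contains the theorem of [10]. It lowers the regularity from $H^6$ to $H^{7/2+}$ and removes the compact support. For any number of fields and masses, it also admits:

- arbitrary terms $uv$, $u\partial v$, $u\partial^2v$ in the wave equations;
- arbitrary terms $uu$, $u\partial u$, $u\partial^2u$, $u\partial^2v$ in the Klein–Gordon equations;
- terms $uv$, $u\partial v$ in the Klein–Gordon equations, subject to (S).

The quasilinear terms must of course respect the symmetry of $G$. To my knowledge this class is new even for $C_c^\infty$ data, and the regularity is new even for the class of [10]. Theorem 2 shows that (S) cannot be dropped, and that the sign in [13] matters.

I do not claim that the exponents $7/2$ and $9$ are optimal. Theorem 1 does not cover the weaker spatial decay of [6, 19], or those systems in [7, 13] that violate (S).

### Method

We regularize the data at every dyadic frequency, following Bona and Smith [1]. Tame spacetime estimates then give decay with a small loss. Where $\rho\approx R$, they split the solution into a regular solution, whose higher derivatives cost a small power of $R$, and a remainder that gains a power of $R$. We remove the loss by integrating along rays, one dyadic segment at a time.

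Several tools come from earlier work:

- hyperboloids and integration along timelike rays [9–11], and the hierarchy in the number of boosts [11];
- divergence decompositions [7, 3], and Y. Tsutsumi's substitution $v-u^2$, as used in [7];
- truncation of the nonlinearity and spacetime interpolation, as in [5];
- exterior weights and integration along outgoing rays [12];
- F. John's use of the positivity of the wave kernel, and the test function method [14].

## 2. Notation and linear estimates

By persistence of regularity we may assume $s\le4$. Set
$$\kappa=s-\tfrac72,\qquad\delta=\kappa/8000.$$
Implicit constants depend only on $s$ and the system. Unlabelled $L^p$ norms are over $\mathbb R^{1+3}$, or over $\mathbb R^3$ for initial data. Our hypotheses are invariant under $t\mapsto-t$, so we give the arguments for $t\ge0$.

Let $Z$ range over $\partial_\alpha$, $L_a=t\partial_a+x^a\partial_t$ and $\Omega_{ab}=x^a\partial_b-x^b\partial_a$. Let $j(I)$ be the number of factors $L$ or $\Omega$ in $Z^I$. Put
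$$|f|_n=\sum_{|I|\le n}\rho^{-\delta j(I)}|Z^If|,\qquad\rho=(1+t^2+r^2)^{1/2}.$$
Then $|f|_n\approx\sum_{|I|\le n}|\Gamma^If|$, where $\Gamma\in\{\partial,\rho^{-\delta}L,\rho^{-\delta}\Omega\}$. Since $[Z,\partial]$ is a constant combination of translations, also $|\partial f|_n\approx\sum_{|I|\le n}\rho^{-\delta j(I)}|\partial Z^If|$.

A *weight* is a smooth $W>0$ with $|Z^IW|\lesssim_IW$ for all $I$. Sums, products and real powers of weights are weights, and $\rho$ is a weight.

Let $\ell=(r^2-t^2)/\rho$. For $|I|\ge1$ the polynomial $Z^I(r^2-t^2)$ has degree at most one. Hence $|Z^I\ell|\lesssim\langle\ell\rangle$, and $Z^I\operatorname{arcsinh}\ell$ is bounded. This gives the weights
$$q=\langle\ell\rangle\approx1+\big||t|-r\big|,\qquad\sigma=1+\ell+\langle\ell\rangle\approx1+(r-|t|)_+,$$
$$\omega=\rho^{-1}q^{-1/2}\big(q^{-\delta}+(q/\rho)^\delta\big).$$
They satisfy
$$\rho^{-3/2}+\rho^{-1-\delta}q^{-1/2}\lesssim\omega\lesssim\rho^{-1}q^{-1/2},\qquad\iint_{\rho\approx R}\omega^2\,dr\,dt\lesssim R^{-1}.\tag{3}$$

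**Lemma 3 (interpolation).** Let $W_0,W_1$ be weights and $p_0,p_1\in[2,\infty]$. Let $0\le a\le n$, $\theta=a/n$ and $1/p=(1-\theta)/p_0+\theta/p_1$. Then
$$\|W_0^{1-\theta}W_1^\theta|f|_a\|_p\lesssim\|W_0f\|_{p_0}^{1-\theta}\,\|W_1|f|_n\|_{p_1}^\theta .$$

*Proof.* Cutting off in $\rho$, we may assume that $f$ has compact support. First let $(a,n)=(1,2)$ and $W=(W_0W_1)^{1/2}$.

Each $\Gamma$ has bounded divergence. For $p<\infty$, integration by parts therefore gives
$$\int W^p|\Gamma f|^p\lesssim\int W^p|f|\,|\Gamma f|^{p-2}|f|_2,$$
and Hölder's inequality gives the claim.

For $p=\infty$, let $A_0,A_1$ be the two norms on the right. Taylor's formula along the flow of $\Gamma$ gives $|\Gamma f|\lesssim h^{-1}A_0/W_0+hA_1/W_1$ for $0<h\le1$. Also $|\Gamma f|\lesssim A_1/W_1$. Optimize in $h$.

In general, let $M_a$ be the left side. The case just proved, applied to $\Gamma^If$, gives $M_a^2\lesssim M_{a-1}M_{a+1}$. The lemma follows by iteration. ∎

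For $n\ge2$, let $\Pi_n$ be the sum of all products $|\Phi|_{a_1}\cdots|\Phi|_{a_m}$ with $2\le m\le n+2$, $a_i\ge1$ and $\sum(a_i-1)=n-1$. Apply Lemma 3 to $(\Phi,\Gamma\Phi)$ with $W_0=1$, $p_0=\infty$, $p_1=2$, and use Hölder's inequality. For every weight $W$ this gives
$$\|W\Pi_n\|_2\lesssim\eta\,\|W|\Phi|_n\|_2\qquad\text{if }|\Phi|_1\le\eta\le1\text{ everywhere}.\tag{4}$$

### Hyperboloidal patches

Given $p=(t_0,x_0)$ with $t_0\ge0$, put $r_0=|x_0|$, $\rho_0=\rho(p)$, $t_1=2+(r_0-t_0)_+$ and $d^2=(t_0+t_1)^2-r_0^2$. Define
$$\Sigma_p=\{(t,x):\ t+t_1=\sqrt{d^2+r^2},\ \ x=x_0+\rho_0y,\ \ |y|\le1,\ \ y\cdot x_0\ge0\},$$
with the measure $dy$. On $\Sigma_p$ we have $r\ge r_0$, $t\ge t_0$, $t+t_1\approx\rho_0$ and
$$t+t_1-r=d^2/(t+t_1+r)\approx2+(t_0-r_0)_+.$$
So $\rho,q,\sigma$ are comparable to their values at $p$, and $1-r/(t+t_1)\approx q/(\sigma\rho)$.

Moreover $\partial_{y_a}=\rho_0(t+t_1)^{-1}(L_a+t_1\partial_a)$, with $t_1\lesssim\sigma$. Thus $|\partial_y^mf|\lesssim(\rho^\delta\sigma)^m|f|_m$. The Gagliardo–Nirenberg inequality on a half-ball gives, for $m=2,3$,
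$$|f(p)|\lesssim(\rho^\delta\sigma)^{3/2}\,\|f\|_{L^2(\Sigma_p)}^{1-3/(2m)}\,\big\||f|_m\big\|_{L^2(\Sigma_p)}^{3/(2m)}.\tag{5}$$

In the next two lemmas, $W=\rho^{-a}\sigma^3$ with $\delta\le a\le6\delta$. The solutions and sources are smooth and have compact support on bounded time intervals.

**Lemma 4 (energy).** Let $\hat G$ have the symmetries of $G$, with $|\hat G|+|\partial\hat G|\lesssim\eta/\rho$ and $\eta$ small. Suppose
$$(\Box+c^2+\hat G^{\alpha\beta}\partial_\alpha\partial_\beta)\phi=b+h,$$
where $b$ has only Klein–Gordon components. Let $\tilde\phi$ be the Klein–Gordon part of $\phi$ minus $c^{-2}b$. Then
$$\|\rho^{-1/2}W(\partial\phi,\tilde\phi)\|_2+\sup_p\big\|W\big(\rho(q/\sigma)^{1/2}\partial\phi,\ \rho^{3/2}\tilde\phi\big)\big\|_{L^2(\Sigma_p)}$$
$$\lesssim\|\langle x\rangle^3(\partial\phi,\tilde\phi)(0)\|_2+\|\rho^{1/2}W(h,\partial_tb)\|_2 .$$

*Proof.* Set $J_0^0=\frac12(|\partial\phi|^2+|c\tilde\phi|^2)$, $J_0^i=-\partial_i\phi\cdot\partial_t\phi$, and
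$$J^\alpha=J_0^\alpha+\hat G^{\alpha\beta}\partial_\beta\phi\cdot\partial_t\phi-\tfrac12\delta_0^\alpha\hat G^{\beta\gamma}\partial_\beta\phi\cdot\partial_\gamma\phi .$$
Then $\partial_\alpha J^\alpha=\partial_t\phi\cdot h-\tilde\phi\cdot\partial_tb+O(\eta\rho^{-1}|\partial\phi|^2)$. Multiply by
$$\mu=(1+t+r/2)^{-2a}(1+(r-t)_+)^6\approx W^2.$$
The spatial part of $J_0$ has length at most $J_0^0$. Hence $-J_0^\alpha\partial_\alpha\mu\ge a(1+t+r/2)^{-1}\mu J_0^0$. Since $|\partial\mu|\lesssim\mu$, all terms containing $\hat G$ are absorbed for small $\eta$. Integration over $0<t<T$ and the Cauchy–Schwarz inequality give the first bound.

For the second, integrate over $0<t<\gamma(x)$, where
$$\gamma=\sqrt{d^2+\min(r,r_0+\rho_0)^2}-t_1.$$
Since $d^2\gtrsim\rho_0$, we have $1-|\nabla\gamma|\gtrsim\langle x\rangle^{-1}$. For small $\eta$, the flux density through $t=\gamma$ is therefore at least a constant times
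$$\mu\big((1-|\nabla\gamma|)|\partial\phi|^2+|\tilde\phi|^2\big).$$
Restrict to $\Sigma_p$ and use $dx=\rho_0^3dy$. ∎

We also need the following fact. If $\Box\phi=g$, $\phi(0)=0$ and $\partial_t\phi(0)=g_0$, then
$$2r\|\phi(t,r\cdot)\|\le\int_{|t-r|}^{t+r}\lambda\|g_0(\lambda\cdot)\|\,d\lambda+\int_0^t\!\!\int_{|t-\tau-r|}^{t-\tau+r}\lambda\|g(\tau,\lambda\cdot)\|\,d\lambda\,d\tau,\tag{6}$$
where $\|\cdot\|$ is the norm of $L^2(S^2)$ or of $L^\infty(S^2)$. Indeed, the wave kernel is positive and rotation invariant. Minkowski's inequality on $SO(3)$ therefore reduces (6) to the formula for radial solutions.

**Lemma 5 (undifferentiated waves).** If $\Box\phi=\partial_\alpha f^\alpha+g$, then
$$\|\rho^{1/2}W\omega\phi\|_2+\sup_p\|W\rho\phi\|_{L^2(\Sigma_p)}\lesssim\|\langle x\rangle^4(\phi,\partial_t\phi,f)(0)\|_2+\|\rho^{1/2}Wf\|_2+\|\rho^{-1/2}W\omega^{-1}g\|_2 .$$

*Proof.* We have
$$\phi=\partial_\alpha\psi^\alpha+\phi_*,\qquad\Box\psi^\alpha=f^\alpha,\qquad\Box\phi_*=g,\tag{7}$$
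where $\psi^\alpha$ has data $(0,\delta_0^\alpha\phi(0))$, and $\phi_*$ has data $(0,g_0)$ with $g_0=\partial_t\phi(0)-f^0(0)$. Lemma 4 bounds $\partial\psi$ as required, because $\rho\omega\lesssim1$ and $\sigma\lesssim q$.

On the domain of integration in (6), $\tau+\lambda\le t+r$ and $\lambda-\tau\ge r-t$. So (3) and the Cauchy–Schwarz inequality give, for $\rho\approx R$,
$$\sigma^3r\|\phi_*\|_{L^2(S^2)}\lesssim N_R:=\|\langle x\rangle^4g_0\|_2+\sum_{\text{dyadic }1\le R'\lesssim R}R'^{-1/2}\|\sigma^3\omega^{-1}g\|_{L^2(\rho\approx R')}.$$
By Young's inequality, the $\ell^2$ norm of $R^{-a}N_R$ over dyadic $R$ is bounded by the right side of the lemma. By (3), $\|\rho^{1/2}W\omega\phi_*\|_{L^2(\rho\approx R)}\lesssim R^{-a}N_R$. Integrating over $r_0\le r\le r_0+\rho_0$ gives $\|W\rho\phi_*\|_{L^2(\Sigma_p)}\lesssim R^{-a}N_R$ when $\rho_0\approx R$. ∎

## 3. The approximate solutions

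While $(w,\partial w)$ is small, (1) is a symmetric hyperbolic system for $(w,\partial w)$. We use the classical local theory for such systems [8], [15, Ch. 16]. For $s>7/2$ it gives existence, uniqueness and continuous dependence in $H^s\times H^{s-1}$. If $(w,\partial w)$ stays small and $\partial^2w$ stays bounded on a bounded time interval, the solution continues beyond it. Its Sobolev norms on that interval are then bounded in terms of their initial values.

Fix a large integer $K$ and a cutoff $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $\chi=\chi_0(\rho/K)$, so that $|Z^I\chi|+\rho|Z^I\partial\chi|\lesssim1$. We study
$$\Box w+c^2w=\chi\mathcal N(w).\tag{8}$$
Constants in the estimates below do not depend on $K$.

For $0\le k\le K$, let $D^k$ be the mollification of $\chi_0(r/K)(w_0,w_1)$ at scale $2^{-k}$. We use a compactly supported kernel whose moments of orders $1$ to $4$ vanish. Standard mollifier estimates, localized to unit cubes, give $\|\langle x\rangle^9D^k\|_{H^s\times H^{s-1}}\lesssim\varepsilon$ and
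$$\begin{aligned}d_n^k:=\|\langle x\rangle^9D^k\|_{H^{n+1}\times H^n}&\lesssim\varepsilon2^{k(n+1-s)}\quad(n=3,5),\\ \|\langle x\rangle^9(D^{k+1}-D^k)\|_{H^1\times L^2}&\lesssim\varepsilon2^{k(1-s)}.\end{aligned}\tag{9}$$

To a solution $w$ we associate
$$\Phi=(\rho u,\ \omega^{-1}v,\ \omega^{-1}\partial w).$$
Equation (8) is linear for $|t|\ge2K$. Consider a global smooth solution with compactly supported data. Huygens' principle and the linear decay rates show that every $|\Phi|_n$ is bounded. On $|t|\ge2K$ the bound is a $K$-dependent constant times a high Sobolev norm of the Cauchy data at $t=\pm2K$. Also $\sigma$ is bounded on the support. So the norms $X_n$ of Section 4 are finite a priori.

**Proposition 6.** There is $\eta_1>0$ with the following property. Let $\varepsilon\le\eta\le\eta_1$ and $\lambda\in[0,1]$. Suppose that $w^0,\dots,w^K$ are global smooth solutions of (8) with data $\lambda D^k$, and that each satisfies $|\Phi|_1\le\eta$ on $\mathbb R^{1+3}$. Then each satisfies, for $|J|\le1$ and $j=j(J)$,
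$$\rho^{3/2}|Z^Jv|+\rho q^{1/2}|\partial Z^Jv|\lesssim(\varepsilon+\eta^2)\rho^{\delta j}(q/\rho)^\delta,\tag{A}$$
$$|\partial Z^Ju|\lesssim\varepsilon\rho^{-1}q^{-1/2-\delta},\tag{B}$$
$$|Z^Ju|\lesssim(\varepsilon+\eta^2)\rho^{-1+\delta j}.\tag{C}$$
In particular, $|\Phi|_1\le C_*(\varepsilon+\eta^2)$ for a constant $C_*\ge1$.

Sections 4 and 5 prove this proposition, and its hypotheses are in force there.

## 4. Estimates with a small loss

### Structure of the equations

Let $\Psi_m$ denote any smooth function of $(t,x,\Phi)$ that vanishes to order $m$ at $\Phi=0$ and has all derivatives $Z^I\partial_\Phi^\nu\Psi_m$ bounded for small $\Phi$.

Let $F_0(u)$ be the part of $F$ that is quadratic in the undifferentiated $u$, and let $b=\chi F_0(u)$. By (N), $b$ has only Klein–Gordon components. Since $\rho^{-3}\lesssim\omega^2\lesssim\rho^{-1}\omega$,
$$\chi G=\rho^{-1}\Psi_1,\qquad\chi F-b=\rho^{-1}\omega\Psi_2,\qquad\partial_tb=\rho^{-1}\omega\Psi_2,\qquad b=\rho^{-2}\Psi_2.\tag{10}$$

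In the wave equations, substitute $v_i=c_i^{-2}(-\Box v_i+\chi\mathcal N_i)$ in each quadratic term $u_lv_i$. Every quadratic term with an undifferentiated $u$ then has the form $\chi u_l\partial_\alpha\zeta$, where $\zeta$ is a component of $(v,\partial w)$. Write
$$\chi u_l\partial_\alpha\zeta=\partial_\alpha(\chi u_l\zeta)-\chi\,\partial_\alpha u_l\,\zeta-\partial_\alpha\chi\,u_l\zeta .$$
This gives
$$\Box u=\partial_\alpha f^\alpha+g+H^{\alpha\beta}\partial_\alpha\partial_\beta w,\qquad f=\rho^{-1}\omega\Psi_2,\quad g=\omega^2\Psi_2,\quad H=\omega\Psi_1.\tag{11}$$
More precisely, $g+H\partial^2w$ is a sum of terms of three types:

1. $\chi$ times a null form of one of the first two kinds in (N);
2. $\chi$ times a product of a factor from $(v,\partial v,\partial^2v)$ and a factor from $(v,\partial w,\partial^2w)$;
3. terms $\partial\chi\,u\,\zeta$, and cubic or higher terms.

The term $u_l\Box u_j$ contributes the null form $\partial^\alpha u_l\partial_\alpha u_j$, which is of type 1.

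Commuting (11) with $Z^I$ gives
$$\Box Z^Iu=\partial_\alpha f_I^\alpha+g_I,\qquad g_I=Z^Ig+[Z^I,H^{\alpha\beta}\partial_\alpha\partial_\beta]w-\partial_\alpha H^{\alpha\beta}\,\partial_\beta Z^Iw.\tag{12}$$
Here $f_I^\alpha$ is $H^{\alpha\beta}\partial_\beta Z^Iw$ plus a linear combination of terms $Z^{I'}f$, with $I'$ a subword of $I$.

### Tame estimates

Define
$$X_n=\|\rho^{-1/2-\delta}\sigma^3\omega|\Phi|_n\|_2,\qquad[w]_n=\sigma\sum_{|I|\le n}\big(\rho|Z^Iu|+\rho q^{1/2}|\partial Z^Iw|+\rho^{3/2}|Z^Iv|\big).$$

**Lemma 7.** For $n=3,5$ we have $X_n(w^k)\lesssim d^k_n$. Moreover,
$$[w^k]_3\lesssim(d^k_3)^{1/4}(d^k_5)^{3/4}\rho^{6\delta}\lesssim\varepsilon2^{2k}\rho^{6\delta},\qquad[w^{k+1}-w^k]_1\lesssim\varepsilon2^{-\kappa k}\rho^{4\delta}.\tag{13}$$

*Proof.* Let $w=w^k$ and $|I|\le n$. Then
$$(\Box+c^2+\chi G^{\alpha\beta}\partial_\alpha\partial_\beta)Z^Iw=Z^Ib+h_I,\qquad h_I=Z^I(\chi F-b)-[Z^I,\chi G^{\alpha\beta}\partial_\alpha\partial_\beta]w.$$
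The commutator consists of terms $Z^{I_1}(\chi G)\,Z^{I_2}\partial^2w$ with $|I_1|+|I_2|\le n$, $|I_2|\le n-1$ and $j(I_1)+j(I_2)\le j(I)$. The same holds for the commutator in (12). Also $|\partial^2w|_m\lesssim\omega|\Phi|_{m+1}$. So the chain rule and (10)–(12) give
$$|h_I|+|\partial_tZ^Ib|+|f_I|\lesssim\rho^{\delta j(I)-1}\omega\Pi_n,\qquad|g_I|\lesssim\rho^{\delta j(I)}\omega^2\Pi_n,\qquad|b|_n\lesssim\omega\Pi_n.\tag{14}$$

Next we bound the initial terms. Let $V=(w,\partial w)|_{t=0}$. By the equation, each derivative of order at most $n$ of $(w,\partial w)$, $b$, $f$ or $H$ at $t=0$ is a sum of bounded functions times products $\nabla^{a_1}V\cdots\nabla^{a_m}V$, with $m\ge1$ and $\sum a_i\le n$. Since $V$ is bounded, Moser's inequality on unit balls bounds these products by $d_n^k$ in $L^2$ with weight $\langle x\rangle^9$. The operator $Z^I$ costs at most $\langle x\rangle^5$, which leaves the weight $\langle x\rangle^4$ needed in Lemma 5.

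Apply Lemma 4 to $Z^Iw$ and Lemma 5 to $Z^Iu$, with $a=\delta+\delta j(I)$. Put
$$U=\big(\rho u,\ \rho(q/\sigma)^{1/2}\partial w,\ \rho^{3/2}(v-c^{-2}b)\big).$$
By (4) and (14),
$$X_n+\sup_p\|\rho^{-\delta}\sigma^3|U|_n\|_{L^2(\Sigma_p)}\lesssim d_n^k+\eta X_n.\tag{15}$$
The last term is absorbed when $\eta_1$ is small.

Now subtract the equations for $w^{k+1}$ and $w^k$, and mark differences by a dot. Use the coefficients $G$ and $H$ of $w^{k+1}$ in the principal terms. We have $|\dot\Psi_2|\lesssim\eta|\dot\Phi|$, $|\dot\Psi_1|\lesssim|\dot\Phi|$ and $|\partial^2w^k|+|\partial H|\lesssim\eta\omega$. So the sources obey (14) at order zero, with $\Pi_n$ replaced by $\eta|\dot\Phi|$. The same argument and (9) give
$$\sup_p\|\rho^{-\delta}\sigma^3\dot U\|_{L^2(\Sigma_p)}\lesssim\varepsilon2^{k(1-s)}.$$

Apply (5) with $m=2$ to $\Gamma^IU$ for $|I|\le3$, and with $m=3$ to $\dot U$. We obtain
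$$\sigma^{3/2}|U|_3\lesssim(d_3^k)^{1/4}(d_5^k)^{3/4}\rho^{3\delta}\lesssim\varepsilon2^{(2-\kappa)k}\rho^{3\delta},\qquad\sigma^{3/2}|\dot U|\lesssim\varepsilon2^{-(1+\kappa)k}\rho^{3\delta}.$$
Since $|b|_3\lesssim\eta\rho^{-1}|u|_3$ and $|\dot b|\lesssim\eta\rho^{-1}|\dot u|$, these bounds remain true with $v$ in place of $v-c^{-2}b$. With this replacement, Lemma 3 in $L^\infty$ between orders $0$ and $3$ gives $\sigma^{3/2}|\dot U|_1\lesssim\varepsilon2^{-\kappa k}\rho^{3\delta}$. Finally $[w]_n\lesssim\rho^{n\delta}\sigma^{3/2}|U|_n$, which proves (13). ∎

## 5. Removing the loss

Let $w=w^m$ be any member of the family. Summing (13) gives
$$[w]_1\lesssim\varepsilon\rho^{4\delta}.\tag{16}$$
For $R\ge1$, set $k=\min(m,\lfloor10^{-3}\log_2R\rfloor)$, $w^\flat=w^k$ and $\beta=1/100$. Since $10^{-3}\kappa=8\delta$, (13) gives
$$[w^\flat]_3\lesssim\varepsilon R^{\beta/3},\qquad[w-w^\flat]_1\lesssim\varepsilon R^{-4\delta}\qquad\text{where }\rho\approx R.\tag{17}$$
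Note that $w^\flat$ is itself a solution of (8) with $|\Phi|_1\le\eta$.

Let $\bar\partial_a=\partial_a+(x^a/r)\partial_t$. Substituting $\partial_a=\bar\partial_a-(x^a/r)\partial_t$ into the null forms gives
$$\begin{aligned}|P^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\psi|&\lesssim|\bar\partial\phi||\partial\psi|+|\partial\phi||\bar\partial\psi|,\\ |A^{\alpha\beta\gamma}\partial_\gamma\phi\,\partial_\alpha\partial_\beta\psi|&\lesssim|\bar\partial\phi||\partial^2\psi|+|\partial\phi||\bar\partial\partial\psi|.\end{aligned}\tag{18}$$
The null condition is Lorentz invariant, so commuting a null form with $Z$ produces null forms.

**Lemma 8.** Let $t\ge0$, $\rho\approx R$, $|I|\le2$ and $|J|\le1$. Then $w^\flat=(u,v)$ satisfies
$$|\partial Z^Iu|\lesssim\varepsilon R^{-1+\beta}q^{-3/4},\qquad|\bar\partial Z^Iu|\lesssim\varepsilon R^{-2+\beta}q^{1/2}\sigma^{-1},$$
$$|\Box Z^Ju|\lesssim\varepsilon R^{-5/2+\beta},\qquad|Z^Jv|\lesssim\varepsilon R^{-3/2+\beta}\big(q/R+R^{-1/2}\big).$$

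*Proof.* If $r\ge2t$ or $R\lesssim1$, then $\sigma\approx q\approx R$ and (17) suffices. So assume $r\le2t$ and $t\approx R$. The identity $\partial_a=t^{-1}L_a-(x^a/t)\partial_t$ gives
$$|\bar\partial\phi|\lesssim t^{-1}(|L\phi|+q|\partial\phi|),\qquad\Big|\Box\phi-\Big(1-\frac{r^2}{t^2}\Big)\partial_t^2\phi\Big|\lesssim t^{-1}\sum_{|J|\le1}|\partial Z^J\phi|.\tag{19}$$
The bound on $\bar\partial Z^Iu$ follows at once.

The wave equations contain no quadratic term $uu$, so $|\Box Z^Iu|\lesssim\varepsilon R^{-2+\beta}q^{-1/2}$. For $t-r\ge1$, (19) then gives $|\partial_t^2Z^Iu|\lesssim\varepsilon R^{-1+\beta}q^{-3/2}$. Also $|Z^Iu|\lesssim\varepsilon R^{-1+\beta}$. Taylor's formula on $[t,t+q^{3/4}]$ gives the stated bound for $\partial_tZ^Iu$. The identity for $\partial_a$ extends it to spatial derivatives. For $t-r\le1$ we have $q\lesssim\sigma$, and (17) suffices.

In $\Box Z^Ju$, the quadratic terms with a Klein–Gordon factor are $O(\varepsilon R^{-5/2+\beta})$. The null forms, the terms $u\Box u$ and the cubic terms are $O(\varepsilon R^{-3+2\beta})$.

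Finally, $c^2Z^Jv=-\Box Z^Jv+O(\varepsilon R^{-2+\beta})$, and (19) gives $|\Box Z^Jv|\lesssim\varepsilon R^{-3/2+\beta}q/R$. ∎

Since $\min(q/R,q^{-1/4})\le R^{-1/5}$, Lemma 8 and (17) give, for $w$ itself and $|J|\le1$,
$$|\bar\partial Z^Ju|\lesssim\varepsilon\rho^{-1-\delta}q^{-1/2}.\tag{20}$$

Fix a large absolute constant $t_*$. If $t\le t_*$ or $r-t\ge t^{1/10}$, then $\sigma\gtrsim\rho^{1/10}$, so (16) gives $[w]_1\lesssim\varepsilon\rho^{-4\delta}$. This proves (A), (B) and (C) there. From now on $t\ge t_*$ and $r-t\le t^{1/10}$, so $\rho\approx t$.

Below we cut rays into segments on which $t\in[R,2R]$, with $R$ doubling from one segment to the next. On each segment we use the splitting (17) for that $R$.

### Proof of (A)

If $t-r\le t^{9/10}$, Lemma 8 and (17) bound the left side of (A) by
$$C\varepsilon(R^{\beta-1/20}+R^{-4\delta})\lesssim\varepsilon R^{-4\delta}.\tag{21}$$
This implies (A) there.

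In the remaining region we use rays from the origin. Put
$$\tau=\sqrt{t^2-r^2},\qquad n_\alpha=\partial_\alpha\tau,\qquad\Lambda=t/\tau,\qquad\nu=1-r/t.$$
The last three quantities are constant on each ray. We have $|n|\lesssim\Lambda\approx\nu^{-1/2}\lesssim R^{1/20}$ and $q\gtrsim R^{9/10}$.

Let a prime denote $d/d\tau$ along the ray. We use the identities
$$\partial_t\phi=\Lambda\phi'-\tau^{-2}x^aL_a\phi,\qquad\Box\phi=\phi''+\frac3\tau\phi'-\tau^{-2}\Big(\sum_aL_a^2-\sum_{a<b}\Omega_{ab}^2\Big)\phi.$$
The first, with the identity for $\partial_a$, gives
$$|\partial_\alpha\phi-n_\alpha\phi'|+|\partial_\alpha\partial_\beta\phi-n_\alpha n_\beta\phi''|\lesssim\Lambda^4t^{-1}\sum_{|I|\le2}|Z^I\phi|.\tag{22}$$

*Step 1: an ODE on one segment.* In Steps 1 and 2, $(u,v)$ denotes $w^\flat$. Set $y=Z^J(v-c^{-2}b)$. Then $|Z^Iy|\lesssim\varepsilon R^{-3/2+\beta/3}$ for $|I|\le2$, and
$$(\Box+c^2)y=\chi u_l\mathcal P^ly+h+O(\varepsilon R^{-13/5}).$$
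Here $h=0$ if $j=0$. If $j=1$, then $h=Z^J(\chi u_l)\mathcal P^lv+\chi u_l[Z^J,\mathcal P^l]v$.

The error, which includes $Z^J\Box b$, has three kinds of terms.

- Terms $Z^{I_1}u\,\partial Z^{I_2}u$ with $|I_1|\le1$ and $|I_2|\le2$ are $O(\varepsilon R^{-2+2\beta}q^{-3/4})$, by Lemma 8.
- Quadratic terms with no undifferentiated wave factor are $O(\varepsilon R^{-2+\beta}q^{-1})$.
- All other terms are $O(\varepsilon R^{-3+\beta})$.

Each is $O(\varepsilon R^{-13/5})$ because $q\gtrsim R^{9/10}$.

The hypothesis $|\Phi|_1\le\eta$ gives $|h|\lesssim j\eta^2\rho^{-1+\delta}\omega$. In this region $\omega\approx R^{-3/2}\Lambda\nu^\delta$, and the segment has $\tau$-length at most $R/\Lambda$. Hence
$$\int t^{3/2}|h|\,d\tau\lesssim j\eta^2(R\nu)^\delta.\tag{23}$$

Put $Y=t^{3/2}y$. Then $|Y|+|Y'|\lesssim\varepsilon R^\beta$ and $Y''=t^{3/2}\Box y+O(\varepsilon\Lambda^2R^{-2+\beta})$. By (17), $Y''+c^2Y=O(\varepsilon R^{-1+\beta})$. Inserting this and (22) into $\mathcal P^ly$ gives
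$$Y''+c^2Y=\chi u_l(\mathcal A^lY+\mathcal B^lY')+t^{3/2}h+O(\varepsilon R^{-11/10}),$$
$$\mathcal A^l=S^l+n_\alpha n_\beta B^{l\alpha\beta}c^2,\qquad\mathcal B^l=n_\alpha Q^{l\alpha}.$$

*Step 2: the amplitude is almost conserved.* By (S), on each equal-mass block $\mathcal A^l$ is symmetric and $\mathcal B^l$ is antisymmetric. On such a block,
$$2Y'\cdot(\mathcal A^lY+\mathcal B^lY')=(Y\cdot\mathcal A^lY)'.$$
For unequal masses, the free flow $Y''=-c^2Y$ satisfies
$$(c_m^2Y_iY_m+Y_i'Y_m')'=(c_m^2-c_i^2)Y_iY_m',\qquad(c_m^2Y_i'Y_m-c_i^2Y_iY_m')'=(c_m^2-c_i^2)Y_i'Y_m'.$$
So there are quadratic forms $p^l(Y,Y')$ whose derivative along the free flow is $2Y'\cdot(\mathcal A^lY+\mathcal B^lY')$. Their coefficients are constant on the ray and of size $O(\Lambda^2)$.

Let $e=|Y'|^2+|cY|^2$. We have $|(\chi u)'|\lesssim\varepsilon R^{-29/20+\beta}$ and $|p^l|\lesssim\varepsilon^2R^{1/10+2\beta}$. It follows that
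$$(e-\chi u_lp^l)'=2t^{3/2}Y'\cdot h+O(\varepsilon^2R^{-11/10+\beta}),\qquad|\chi u_lp^l|\lesssim\varepsilon^2R^{-1/2}.$$
For $\tau_1\le\tau_2$ on the segment, integration and Gronwall's inequality give
$$e^{1/2}(\tau_2)\le e^{1/2}(\tau_1)+C\varepsilon R^{-1/25}+\int_{\tau_1}^{\tau_2}t^{3/2}|h|\,d\tau.\tag{24}$$

*Step 3: summation.* Define
$$E(w)=t^{3/2}\big(|cZ^Jv|^2+\Lambda^{-2}|\partial_tZ^Jv|^2\big)^{1/2}.$$
Then $E(w^\flat)=e^{1/2}+O(\varepsilon R^{-1/2+\beta})$. Since $\Lambda^{-2}\approx q/\rho$, (17) gives $E(w-w^\flat)\lesssim\varepsilon R^{-4\delta}$. By (23) and (24), $E(w)$ increases on the segment by at most
$$C\varepsilon R^{-4\delta}+Cj\eta^2(R\nu)^\delta.$$

The ray enters our region at $t_0=\max(t_*,\nu^{-10})$. There $E(w)\lesssim\varepsilon t_0^{-4\delta}$, by (21) or (16). Summing over the segments gives
$$E(w)\lesssim(\varepsilon+j\eta^2t^\delta)\nu^\delta.$$
Finally, the identity for $\partial_a$ applied to $w^\flat$, together with (17), gives
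$$|\partial Z^Jv|\lesssim|\partial_tZ^Jv|+\varepsilon R^{-1-4\delta}q^{-1/2}$$
for $w$. This proves (A).

### Proof of (B)

If $t-r\ge t^{1/10}$, then $R^\beta\lesssim q^{1/10}$, and (B) follows from Lemma 8 and (17).

In the zone $|t-r|\le t^{1/10}$, put $\partial_\pm=\partial_t\pm\partial_r$. Lemma 8 gives
$$\partial_+\partial_-(rZ^Ju^\flat)=r\Box Z^Ju^\flat+r^{-1}\Delta_{S^2}Z^Ju^\flat=O(\varepsilon R^{-3/2+\beta}).\tag{25}$$
On a dyadic segment of an outgoing null ray, $\partial_-(rZ^Ju)$ therefore changes by at most
$$C\varepsilon\big(R^{-1/2+\beta}+R^{-4\delta}q^{-1/2}\big).$$
The ray enters the zone at a time $t_0\approx q^{10}$, where $|\partial_-(rZ^Ju)|\lesssim\varepsilon q^{-1/2-\delta}$. Summation shows that this bound holds along the whole ray. With (16) and (20), this proves (B).

### Proof of (C)

First let $t-r\ge t^{1/10}$ and $\rho\approx R$. By (17), it suffices to bound $\phi=Z^Ju^\flat=Z^Ju^k$. Use (12) for the global solution $w^k$, and decompose $\phi=\partial_\alpha\psi^\alpha+\phi_*$ as in (7).

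As in (14), $|Z^If_J|\lesssim\rho^{3\delta-1}\omega\Pi_3$ for $|I|\le2$. The weighted initial energy norms of $Z^I\psi$ are $O(d_3^k)$, as in Lemma 7. Apply Lemma 4 to $Z^I\psi$ with $a=4\delta$, and then use (4) and (5). This gives
$$|\partial\psi|\lesssim\varepsilon2^{k/2}R^{-1+6\delta}q^{-1/2}\lesssim\varepsilon R^{-1},$$
since $2^k\le R^{1/1000}$ and $q\gtrsim R^{1/10}$.

We next bound $g_J$ on all of $t\ge0$. The estimates (A) and (20) are already known for $w^k$. Use (18) and (20) for terms of type 1, and (A) for terms of type 2. Terms of type 3 are $O(\eta^2\rho^{\delta j-3})$. In the last term of (12), the pure wave quadratic part is again a null form. Thus
$$|g_J|\lesssim\eta^2\rho^{\delta j-2}q^{-1}(q/\rho)^\delta.$$
Where $r-t\ge\rho^{1/2}$, (16) gives the better bound $|g_J|\lesssim\varepsilon^2\rho^{-3+11\delta}q^{-1}$. So everywhere
$$|g_J|\lesssim\eta^2\rho^{\delta j-2-\delta/2}q^{-1}\langle(t-r)_+\rangle^{\delta/2}.$$

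Sobolev's inequality and the equation at $t=0$ give $|g_0|\lesssim\varepsilon\langle x\rangle^{-3}$. Apply (6) in $L^\infty(S^2)$, and integrate first in $\tau-\lambda$ at fixed $\xi=\tau+\lambda$. For $t\ge r$ we get
$$\begin{aligned}r|\phi_*|&\lesssim(\varepsilon+\eta^2)\rho^{\delta j}\int_{t-r}^{t+r}\langle\xi\rangle^{-1-\delta/2}\big(\log(2+\xi)+\langle t-r\rangle^{\delta/2}\big)\,d\xi\\&\lesssim(\varepsilon+\eta^2)\rho^{\delta j}\min\Big(1,\frac r{\langle t-r\rangle}\Big).\end{aligned}$$
This proves (C) for $t-r\ge t^{1/10}$.

It remains to treat $|t-r|\le t^{1/10}$. On the outer boundary $r-t=t^{1/10}$, Lemma 8 and (17) give
$$|\partial_+(rZ^Ju^\flat)|\lesssim\varepsilon R^{-1+\beta-1/20}=\varepsilon R^{-26/25}.$$
Integrate (25) along incoming rays, which cross the zone in time $O(R^{1/10})$. This extends the bound to the whole zone.

By (17), $rZ^Ju$ therefore changes by $O(\varepsilon R^{-4\delta})$ on each dyadic segment of an outgoing ray. These changes are summable, and (C) holds at the point where the ray enters the zone. This proves (C), and with it Proposition 6. ∎

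## 6. Proof of Theorem 1

**The approximate solutions are global.** Take $\eta=4C_*\varepsilon$, with $\varepsilon_0$ so small that $\eta\le\eta_1$ and $C_*(\varepsilon+\eta^2)\le\eta/2$. Fix $K$, and consider the set of $\lambda\in[0,1]$ for which the hypotheses of Proposition 6 hold.

This set contains $0$. It is closed, because $|\Phi|_1\le\eta$ gives uniform bounds on all Sobolev norms for $|t|\le2K$. It is open, by Proposition 6, continuous dependence on $|t|\le2K$, and the linear bound for $|t|\ge2K$ noted in Section 3. Hence it contains $\lambda=1$.

**Passage to the limit.** Let $w$ be the maximal $H^s$ solution of (1) with $(w,\partial w)$ in a fixed small neighbourhood of $0$. On each compact subinterval of its lifespan, $w$ and $w^K$ are bounded in $C^2$, uniformly in $K$. As $K\to\infty$, we have $D^K\to(w_0,w_1)$ in $H^1\times L^2$, and $(1-\chi)\mathcal N(w)\to0$ in $L^1_tL^2_x$. The standard energy estimate for the difference gives $w^K\to w$ in the energy norm.

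So $w$ inherits (A), (B), (C) and (16). The continuation criterion shows that $w$ is global, and (a) follows.

For (b), use $|(v,\partial w,\partial^2w)|\lesssim\varepsilon\omega$ when $r\le2|t|+1$. Elsewhere, (16) gives the bound $\varepsilon\rho^{-5/2+4\delta}$. Both are square integrable in $x$ on these regions, uniformly in $t$.

**Proof of (c).** Constants may now depend on the weighted $H^6\times H^5$ norm. Then $d_5^K\lesssim1$. For $w^K$, Lemma 7, (4) and the bound $|\Box u|_4\lesssim\rho^{-1}\omega\Pi_5$ give
$$\|\rho^{-1/2-2\beta}|\partial u|_5\|_2+\|\rho^{1/2-2\beta}|\Box u|_4\|_2\lesssim1.$$
Also $[w^K]_3\lesssim\rho^{6\delta}$, so the proof of Lemma 8 applies to $w^K$ itself. It gives
$$\|\rho^{-1/2-2\beta}q^{1/5}\partial u\|_2+\|\rho^{1/2-2\beta}(\rho/q)^{1/2}\Box u\|_2\lesssim1.$$
By Lemma 3,
$$\|\rho^{-1/2-2\beta}q^{2/25}|\partial u|_3\|_2+\|\rho^{1/2-2\beta}(\rho/q)^{1/8}|\Box u|_3\|_2\lesssim1.$$
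These bounds pass to $w$ by weak lower semicontinuity. The product of the two weights is at least a constant times $\rho^{1/25}\ge\rho^{6\delta}$. Therefore
$$\iint|\partial Z^Iu|\,|\Box Z^Iu|\,dx\,dt<\infty\qquad(|I|\le3).$$
By the energy identity for $\Box$, the energy on any of the hypersurfaces in (c) is at most the initial energy plus a constant times this integral. ∎

## 7. Proof of Theorem 2

Call a smooth solution of (2) on $[0,\infty)\times\mathbb R^3$ *moderate* if $\|u\|_{L^2(Q)}$ is bounded uniformly over unit spacetime cubes $Q\subset\{t\ge1\}$. Solutions with bounded $u$ are moderate.

Global solutions of the system in (b) are also moderate. To see this, test the equation for $z$ with $\varphi=\psi^4$, where $\psi$ is a translate of a fixed cutoff that equals $1$ on $Q$ and is supported in $t>0$. This gives
$$\iint\varphi(z^2+u^2)=\iint z(\Box\varphi+\varphi)\le\iint\varphi z^2+\frac14\iint\frac{(\Box\varphi+\varphi)^2}{\varphi}.$$
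The last integral is a finite constant independent of $Q$.

It therefore suffices to derive a contradiction from the assumption that (2) has a moderate solution for every $\varepsilon$ in some interval $(0,\varepsilon_1)$. These solutions are supported in $r\le t+1$.

**Step 1: choice of $\varepsilon$.** For each $T$, the Duhamel formulation of (2) is a polynomial equation in $C([0,T];H^3)\cap C^1([0,T];H^2)$. Its linearization is an invertible Volterra operator. By the analytic implicit function theorem, $\varepsilon\mapsto v(t,0)$ is real analytic on $[0,\varepsilon_1)$.

Its derivative at $\varepsilon=0$ is given by the free Klein–Gordon solution. For $t>1$ it equals
$$-\frac1{4\pi}\int\frac{J_1\big(\sqrt{t^2-|y|^2}\big)}{\sqrt{t^2-|y|^2}}\,g(y)\,dy=C_0t^{-3/2}\cos\Big(t-\frac{3\pi}4\Big)+O(t^{-5/2}),$$
where $J_1$ is the Bessel function and $C_0\ne0$. This is nonzero along a sequence $t_n\to\infty$. A nonzero analytic function has only countably many zeros. So we may fix $\varepsilon$ such that $v(t_n,0)\ne0$ for all $n$.

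**Step 2: a lower bound on $u$.** Let $e=v_t^2+|\nabla v|^2+v^2$ and $E(t)=\int e\,dx$. Then
$$u(t,x)=\frac1{4\pi}\int_{|y-x|\le t}\frac{e(t-|x-y|,y)}{|x-y|}\,dy\ge0,\qquad\partial_te-2\operatorname{div}(v_t\nabla v)=2uv_t^2\ge0.$$
In particular, $E$ is nondecreasing.

Suppose $t-r\ge2T+1$. The backward cone from $(t,x)$ then contains the support of the solution at time $T$. So the energy flux through this cone is at least $E(T)$. The flux density is at most $2e$, and hence
$$u(t,x)\ge\frac{E(T)}{8\pi t}\qquad\text{for }t-r\ge2T+1.\tag{26}$$

**Step 3: growth of the energy.** Fix $T$, and put $M=2T+1$ and $k=E(T)/(8\pi)$. Define
$$E_M(t)=\int_{r\le t-M}e\,dx,\qquad\tilde E(t)=E_M(t)-\frac kt\int_{r\le t-M}vv_t\,dx.$$
The function $E_M$ is nondecreasing, and by Step 1 it is positive for large $t$. Also $\tilde E=(1+O(1/t))E_M$.

Differentiate $\tilde E$. The boundary integrand is
$$(v_t+v_r)^2+|\nabla v|^2-v_r^2+v^2-\frac ktv(v_t+v_r),$$
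which is nonnegative for $t\ge k$. The bulk integrand is
$$2uv_t^2+\frac kt\big(|\nabla v|^2+v^2-v_t^2-uvv_t\big)+\frac k{t^2}vv_t .$$
We have $u\ge k/t$ by (26), and $\frac ktu|vv_t|\le\frac12uv_t^2+\frac{k^2}{2t^2}uv^2$. Therefore
$$\tilde E'\ge\frac k{2t}E_M-\frac k{2t^2}E_M-\frac{k^2}{2t^2}\int_{r\le t-M}uv^2\,dx.$$

For large $n$, the slabs $\{n<t<n+1,\ r<t-M\}$ are uniformly Lipschitz. Cover them by unit cubes, and use moderateness and the embedding $H^1\subset L^4$ in four dimensions. This gives
$$\int_n^{n+1}\!\!\int_{r\le t-M}uv^2\,dx\,dt\lesssim\int_n^{n+1}E_M\,dt\le E_M(n+1).$$
It follows that
$$\tilde E(n+1)\ge\Big(1+\frac k{2n}-O(n^{-2})\Big)\tilde E(n).$$
So $E(t)\gtrsim t^{k/2}$ for large $t$, with a constant depending on $T$ and the solution.

**Step 4: contradiction.** Taking $T=0$ in Step 3 shows that $E(t)\to\infty$. We may therefore choose $T$ with $k\ge4$, which gives $E(t)\gtrsim t^2$. Now apply (26) with $T=(t-2)/2$. It gives $u(t,x)\gtrsim t$ for $|x|\le1$, which contradicts moderateness. ∎
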